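\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ver}{\mathrm{Ver}_p}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bU}{\mathbf U}
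\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Character formulae for ortho-symplectic groups]{Character Formulae for Ortho-symplectic Groups in the Verlinde Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, the irreducible characters are computed for the ortho-symplectic group of an arbitrary object of the Verlinde category $\Ver$ with a non-degenerate symmetric form. They are expressed through generalized Verma modules and the $p$-Kazhdan--Lusztig polynomials of an ordinary orthogonal group. Along the way, the irreducible modules of the finite ortho-symplectic group schemes in $\Ver$ are classified.
\end{abstract}

\maketitle

\section{Introduction}

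\subsection{}
Kac's character formula \cite{K} covers the typical irreducible modules of a basic classical Lie superalgebra. Luo \cite{L} treated the atypical modules of $\mathfrak{osp}(n|2)$ by expanding their characters in generalized Verma modules; see also Su and Zhang \cite{SZ}. Over $\mathbb C$ the problem is now solved for all $\mathfrak{osp}(m|2n)$: by the algorithm of Gruson and Serganova \cite{GS}, by the super duality of Cheng, Lam and Wang \cite{CLW}, and by the closed formulae of Chen, Chen, Su and Xia \cite{CCSX}. In characteristic $p>2$, Shu and Wang \cite{SW} classified the irreducible modules of the supergroup, and Marko and Zubkov \cite{MZ} proved a linkage principle.

In characteristic $p$, however, superspaces are only a part of the natural range of the problem. Coulembier, Etingof and Ostrik \cite{CEO} showed that, for Frobenius exact tensor categories of moderate growth, their role is taken over by the Verlinde category $\Ver$. It has $p-1$ simple objects, two of which are the even and the odd line. An ortho-symplectic group is then the group of isometries of any object $V$ of $\Ver$ with a non-degenerate symmetric form.

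A highest weight theory for general linear groups in $\Ver$ was set up by Venkatesh \cite{V}. Isometry groups present a further difficulty. The centralizer $H$ of a maximal torus has as a factor a finite group scheme $SO(W)$, to which highest weight theory does not apply. As far as we know, even its irreducible modules have not been determined in general. In this paper we classify them, and we obtain a character formula of Luo's type for every $V$ and every odd $p$.

\subsection{}
As in \cite{L}, the information comes from tensor modules. The object $V$ is the semisimplification of an ordinary orthogonal space $\bV$ with a unipotent isometry of order $p$. This gives a functor $\Phi$ from tilting $SO(\bV)$-modules to $SO(V)$-modules. Functors of this kind were used by Kannan \cite{Kan} to construct Lie superalgebras and are studied in \cite{BFRSW}.

One cannot expect $\Phi$ to be full, since the first fundamental theorem of invariant theory already fails for $GL(m|n)$ in characteristic $p$ \cite{CEKO}. Our main tool is a substitute for it: near the top of a high tensor power, all highest weight vectors come from $SO(\bV)$. The proof is modelled on the fundamental theorem of Hopf modules.

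\subsection{}
We pass from tilting modules to irreducible modules through Frobenius kernels. For reductive groups this route is due to Andersen and Sobaje (see \cite{Sob}), and the reflection $\lambda\mapsto-\lambda-2\rho$ that appears is the one in Soergel's tilting duality \cite{Soe}. To treat $SO(W)$, we apply our main tool to $GL(W)$ and descend along $GL(W)/SO(W)$. The projective $SO(W)$-modules turn out to come from a tensor ideal of tilting modules, as in the construction of Benson, Etingof and Ostrik \cite{BEO}.

\subsection{}
The main results are Theorems \ref{thm:H} and \ref{thm:main}. The first labels the irreducible $H$-modules by a set $\cP$ of weights of $SO(\bV)$. The second states that
\[
\ch L_\kappa=Z\sum_{\mu\in\cP}c(\mu,\kappa)\ch M_\mu .
\]
Here $M_\mu$ is a generalized Verma module, $Z$ is an explicit finite product, and $c(\mu,\kappa)$ is obtained from finite unitriangular matrices of values of $p$-Kazhdan--Lusztig polynomials. The complex characters, including those of \cite{L}, are recovered for large $p$. We do not treat $p=2$, and we give no combinatorial rule for which $\kappa$ belong to modules of the whole group rather than of its Frobenius thickenings.

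Section 2 contains the background. Section 3 relates irreducible characters to invariants and defines $c(\mu,\kappa)$. Tensor modules are studied in Section 4, and the main theorems are proved in Section 5.

\section{Preliminaries}

The ground field $\Bbbk$ is algebraically closed of characteristic $p>2$. We refer to \cite{J} for reductive groups and to \cite{EGNO} for tensor categories.

\subsection{The Verlinde category}
Let $C\subset SL_2$ be the group of upper unitriangular matrices over $\mathbb F_p$. For $1\le a\le p$, let $J_a$ be the simple $SL_2$-module of highest weight $a-1$. These modules are tilting, and they restrict to the indecomposable $C$-modules. The category $\Ver$ is the semisimplification of $\operatorname{Rep}C$, see \cite{O}. The quotient functor $\Phi$ is linear and symmetric monoidal. The simple objects are $V_a=\Phi J_a$ for $1\le a<p$, and $\Phi J_p=0$. The unit is $\one=V_1$, and $V_{p-1}$ is the odd line.

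Put $q=e^{\pi i/p}$ and $[a]=(q^a-q^{-a})/(q-q^{-1})$. For objects of $\Ver$, $\dim$ denotes the Frobenius--Perron dimension, so $\dim V_a=[a]$. An indecomposable tilting $SL_2$-module other than $J_1,\dots,J_{p-1}$ is free over $C$, and its character is divisible by that of $J_p$. So for a tilting $SL_2$-module $\bM$, the number $\dim\Phi\bM$ is the value of its character at $q$. In particular
\begin{equation}\label{eq:sym}
\dim S^dV_a=\prod_{i=1}^{a-1}\frac{[d+i]}{[i]}\qquad(0\le d<p).
\end{equation}
Thus, for $a\ge2$, the object $S^{p-a}V_a$ is invertible and $S^dV_a=0$ for $d>p-a$.

\subsection{Ortho-symplectic groups}
Let $V\in\Ver$ carry a non-degenerate symmetric form. (A skew form becomes symmetric after tensoring with the odd line.) The object $V_a$ is orthogonal for odd $a$ and symplectic for even $a$. Decomposing the multiplicity spaces, we get $V=\Phi\bV$ for an orthogonal $SL_2$-module
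\[
\bV=\bigoplus_{i=1}^{\ell}(\bE_i\oplus\bE_i^*)\oplus\bW,\qquad \bE_i=J_{a_i},\qquad \bW=J_{b_1}\oplus\dots\oplus J_{b_t}.
\]
Here $a_i<p$, and $p>b_1>\dots>b_t$ are odd. Put $W=\Phi\bW$ and
\[
\bG=SO(\bV),\qquad \bH=\prod_iGL(\bE_i)\times SO(\bW).
\]
Let $G=SO(V)$ be the group scheme in $\Ver$ whose points in a commutative algebra $A$ are the automorphisms of $A\otimes V$ preserving the form and the image under $\Phi$ of the volume form of $\bV$. It contains
\[
H=\prod_iGL(V_{a_i})\times SO(W).
\]
The group scheme $SO(W)$ is finite, since $W$ is multiplicity free. Highest weight theory applies to the open subgroup $G^\circ H$, and this is the group whose characters we compute. For $V=\Bbbk^{m|2n}$ we have $G^\circ H=G=SOSp(m|2n)$.

We also need an auxiliary \emph{linear case}. There $\bV=\bigoplus_i\bE_i$, $\bG=GL(\bV)$, $\bH=\prod_iGL(\bE_i)$, $G=GL(V)$ and $H=\prod_iGL(V_{a_i})$. Sections 2--4 apply to both cases.

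\subsection{$\mathbb Z$-grading and parabolic subgroups}
Let $S=\mathbb G_m^\ell$ act on $\bE_i$ by the character $\epsilon_i$. Put $X=\bigoplus_i\mathbb Z\epsilon_i$ and $\deg\epsilon_i=\ell+1-i$. The groups $\bH$ and $H$ are the centralizers of $S$. Let $\bP^\pm=\bH\bU^\pm$ be the parabolic subgroups of $\bG$ such that the roots of $\bU^+$ are those of positive degree. Choose a maximal torus of $\bH$ and a positive system containing these roots. For a weight $\nu$ of $\bG$, let $\bar\nu$ be its restriction to $S$, and put $\deg\nu=\deg\bar\nu$. We fix the dominant weight
\[
\omega=\bigotimes_i(\det\bE_i)^{\ell+1-i},
\]
written additively from now on.

For an $\bH$-module $\bM$, the object $\Phi\bM$ is $X$-graded. We denote it by the same letter in ordinary type, $M=\Phi\bM$. The \emph{top} of a graded object is its component of highest degree. The \emph{depth} of a term is the difference between the top degree and its own degree. In $\Phi\bM$, depth is measured from the top of $\bM$. The character of an $X$-graded object is
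\[
\ch M=\sum_{\lambda\in X}(\dim M_\lambda)e^\lambda .
\]
For superspaces this is the usual character.

\subsection{Tilting modules}
Let $\Delta(\nu)$, $\nabla(\nu)$ and $T(\nu)$ be the Weyl, induced and indecomposable tilting $\bG$-modules, and put $\chi(\nu)=\ch\Delta(\nu)$. A subscript $\bH$ denotes the same objects for $\bH$. Tilting modules are closed under duals, tensor products and restriction to $\bH$, and the top of $T(\nu)$ is $T_\bH(\nu)$; see \cite{Do1} and \cite[II.E]{J}. We inflate $\bH$-modules to $\bP^\pm$.

\begin{lemma}\label{lem:tilt}
Let $\kappa$ be dominant and let $\bM$ be a $\bG$-module.

\emph{(a)} If $\bM$ has a good filtration, then $\Ext^1_{\bP^+}(T_\bH(\kappa),\bM)=0$.

\emph{(b)} If $\bM$ is tilting, every $\bP^+$-map $T_\bH(\kappa)\to\bM$ extends to a $\bG$-map $T(\kappa)\to\bM$, and every $\bP^-$-map $\bM\to T_\bH(\kappa)$ lifts to a $\bG$-map $\bM\to T(\kappa)$.

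\emph{(c)} If $\bM$ is tilting, the multiplicity of $T(\kappa)$ as a summand of $\bM$ is the rank of the composition pairing
\[
\Hom_{\bP^+}(T_\bH(\kappa),\bM)\times\Hom_{\bP^-}(\bM,T_\bH(\kappa))\to\End T_\bH(\kappa)/\rad=\Bbbk .
\]
\end{lemma}

\begin{proof}
The Weyl factors $\Delta_\bH(\nu)$ of $T_\bH(\kappa)$ have dominant $\nu$. For such $\nu$, Kempf's vanishing theorem gives $\Ext^i_{\bP^+}(\Delta_\bH(\nu),\bM)=\Ext^i_\bG(\Delta(\nu),\bM)$. This proves (a). It also shows that a $\bP^+$-map on $T_\bH(\kappa)$ extends to the submodule of $T(\kappa)$ formed by the Weyl factors of top degree. The quotient has a Weyl filtration, so the map extends to $T(\kappa)$. The other half of (b) is dual, and (c) follows from (b).
\end{proof}

\subsection{The functor $\Phi$ on tilting modules}\label{ss:Phi}
Since $p$ is odd, the tilting $\bG$-modules are the sums of summands of tensor products of exterior powers of $\bV$ and $\bV^*$. The same holds for each factor of $\bH$. These exterior powers are sums of tensor products of modules $\wedge^jJ_a$ with $j<p$, so they are tilting over $SL_2$. Hence
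\begin{equation}\label{eq:sigma}
\ch\Phi\bM=\sigma(\ch\bM)
\end{equation}
for every tilting $\bH$-module $\bM$. Here $\sigma$ restricts a character to $SL_2\times S$ and evaluates the first variable at $q$.

\begin{lemma}\label{lem:aut}
The group of tensor automorphisms of $\Phi$ on tilting $\bG$-modules is $G$. On tilting $\bH$-modules it is $H$.
\end{lemma}

\begin{proof}
By the first fundamental theorem \cite{DP}, the $\bG$-maps between tensor products of copies of $\bV$ and $\bV^*$ are generated by permutations and duality maps, together with the bilinear form and the volume form in the orthogonal case. So the assertion holds on these modules. The maps $\bV^{\otimes j}\to\wedge^j\bV\to\bV^{\otimes j}$ are a split surjection and a split injection over $C$, by the decomposition of $\wedge^j\bV$ just mentioned. So $\Phi(\wedge^j\bV)$ is the image of the antisymmetrizer on $V^{\otimes j}$. Thus a tensor automorphism extends uniquely to all tilting modules, and it stays natural. For $\bH$, apply this to each factor.
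\end{proof}

In particular $\Phi$ takes tilting $\bG$-modules to $G$-modules and tilting $\bH$-modules to $H$-modules. We call a map \emph{liftable} if it is the image under $\Phi$ of an equivariant map.

The fundamental group of $\Ver$ maps to $H$. As usual, we consider only modules of finite length on which it acts in the canonical way. All other modules are sums of tensor products of these with objects of $\Ver$. For supergroups this convention just fixes the parity of weight spaces.

We use the following known fact; see \cite{O,V}.

\begin{quote}
($*$) For $a<p$, the functor $\Phi$ identifies the category of $GL(V_a)$-modules with the semisimplification of the category of tilting $GL_a$-modules. So $\Phi$ is full and its target is semisimple. It sends $T(\nu)$ to a simple module if $\nu_1-\nu_a\le p-a$, and to zero otherwise.
\end{quote}

\subsection{Frobenius thickenings and generalized Verma modules}\label{ss:frob}
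Let $U^\pm\subset G$ be the block unitriangular subgroups, and put $\mathfrak u^\pm=\Phi(\operatorname{Lie}\bU^\pm)$. Gauss decomposition makes $U^-\times H\times U^+$ an open subscheme of $G$. The Cayley transform gives $H$-equivariant isomorphisms $\cO(U^\pm)\cong S(\mathfrak u^\mp)$.

Let $G_{\rm ev}$ be the ordinary group underlying $G$. Since $S^pV_a=0$ for $a\ge2$, taking $p^r$-th powers of functions defines the Frobenius homomorphism $G\to G_{\rm ev}^{(r)}$ for $r\ge1$. The preimage of $H_{\rm ev}^{(r)}$ is
\[
G_rH=U_r^-\times H\times U_r^+ .
\]
Here $\cO(U_r^\pm)$ is the quotient of $S(\mathfrak u^\mp)$ by the $p^r$-th powers of the generators of type $\one$. Put
\[
O_r=\cO(U_r^+),\qquad D_r=\cO(U_r^-)^*,\qquad R=1/\ch S(\mathfrak u^-).
\]
The $H$-modules $O_r$ and $D_r$ have finite length, and their characters agree with $1/R$ in depth less than $p^r$.

The groups $H$, $U_r^\pm H$ and $G_rH$ are finite modulo $S$. So their module categories have enough injectives, and injective and projective modules coincide. Restriction among these groups preserves injectives, by the product decomposition. The socle of $D_r$ over $U_r^-$ is simple, because $D_r$ is the projective cover of $\one$. It is therefore the lowest component of $D_r$, an invertible $H$-module which we call $\Omega_r$.

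Let $\xi$ be the determinant of $H_{\rm ev}$ on $\operatorname{Lie}U^+_{\rm ev}$. Its pullback $\xi^{(r)}$ under the Frobenius map is a character of $G_rH$. The description of $\cO(U_r^-)$ gives $\Omega_{r+1}=\Omega_r\otimes(\xi^{(r)})^{1-p}$. Hence
\[
\Omega=\Omega_r\otimes\xi^{(r)}
\]
is independent of $r$. We denote its weight by $2\rho\in X$.

For an $H$-module $E$, put
\[
\nabla_r(E)=\ind_{U_r^-H}^{G_rH}E\cong O_r\otimes E,\qquad
\Delta_r(E)=\bigl(\ind_{U_r^+H}^{G_rH}E^*\bigr)^*\cong D_r\otimes E .
\]
The \emph{generalized Verma module} with top $E$ is the union of the $\Delta_r(E)$, and its character is $\ch E/R$. The $U_r^+$-invariants of $\nabla_r(E)$ are $E$. So if $E$ is simple, $\nabla_r(E)$ has a simple socle $L_r(E)$, with top $E$. By Frobenius reciprocity these are all the simple $G_rH$-modules.

The algebra $\cO(G^\circ H)$ embeds in $\varprojlim\cO(G_rH)$. Indeed, the big cell meets every component of $G^\circ H$, its translates cover this group, and it is the product of a finite scheme, a torus and an affine space. So the coefficient coalgebra of any module embeds in $\cO(G_rH)$ for large $r$. Consequently \emph{a simple $G^\circ H$-module has a simple top $E$ and restricts to $L_r(E)$ for all large $r$.}

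\subsection{Denominators}
Let $\alpha$ run over the weights of $S$ on $\operatorname{Lie}\bU^+$. Let $n_{\alpha,a}$ be the number of Jordan blocks of size $a$ of $C$ on the $\alpha$-weight space. Define a parity on $X$ by $|\epsilon_i|\equiv a_i-1\pmod 2$. By \eqref{eq:sym},
\[
2\rho=\sum_\alpha\Bigl(n_{\alpha,1}-\sum_{a\ge2}(p-a)n_{\alpha,a}\Bigr)\alpha .
\]
Put
\begin{equation}\label{eq:Z}
Z=\prod_\alpha\bigl(1-(-1)^{|\alpha|}e^{-p\alpha}\bigr)^{n_{\alpha,2}+\dots+n_{\alpha,p}},\qquad
\bR=\prod_{\beta\text{ root of }\bU^+}(1-e^{-\beta}).
\end{equation}

\begin{lemma}\label{lem:Z}
We have $\sigma(\bR)=ZR$.
\end{lemma}

\begin{proof}
The $\alpha$-weight space is a tilting $SL_2$-module whose weights have parity $|\alpha|$. Put $x=e^{-\alpha}$. A summand $J_a$ with $a<p$ contributes to $1/\sigma(\bR)$ the series $\sum_{d\ge0}x^d\prod_{i=1}^{a-1}[d+i]/[i]$. For $a=1$ this is also its contribution to $1/R$. For $a\ge2$ its contribution to $1/R$ is the part with $d<p$, and the coefficients change by $(-1)^{a-1}$ when $d$ increases by $p$. This gives one factor of $Z$. A summand of dimension $np$ which is free over $C$ has character divisible by that of $J_p$. It contributes $(1-(-1)^{|\alpha|}x^p)^n$ to $\sigma(\bR)$ and $1$ to $R$.
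\end{proof}

\section{Invariants and character}

\subsection{A rank formula}
Let $K$ be the Grothendieck ring of $H$-modules. Let $K^{\rm pr}$ be the split Grothendieck group of projective $H$-modules, which is a $K$-module. We complete both by allowing series whose degrees tend to $-\infty$. They are paired by
\[
\langle Q,E\rangle=\dim\Hom_H(\one,Q\otimes E),
\]
and $\langle xa,b\rangle=\langle x,ab\rangle$ for $a,b\in K$.

Fix $r$. Let $Q$ be an indecomposable projective $H$-module with socle $E$. Put
\begin{equation}\label{eq:Lambda}
\Lambda_Q=\frac{[\Omega]\,[L_r((\Omega\otimes E)^*)]}{[O_r]\,[D_r]}=[E^*]+\text{terms of lower degree}.
\end{equation}
For a $G_rH$-module $M$, let $m_Q(M)$ be the rank of the composition pairing
\[
\Hom_H(Q,M^{U_r^+})\times\Hom_H(M_{U_r^-},Q)\to\End Q/\rad=\Bbbk ,
\]
where $M_{U_r^-}$ denotes the coinvariants.

\begin{lemma}\label{lem:rank}
If $M$ is an injective $G_rH$-module, then $m_Q(M)=\langle[M],\Lambda_Q\rangle$.
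\end{lemma}

\begin{proof}
We may replace $\Omega$ by $\Omega_r$ in \eqref{eq:Lambda}, because $\xi^{(r)}$ is a character of $G_rH$. Put $L=L_r((\Omega_r\otimes E)^*)$.

Over $U_r^-H$ we have $M\cong D_r\otimes M_{U_r^-}$ with $M_{U_r^-}$ projective. So the action of $\Omega_r$ induces an isomorphism $\Omega_r\otimes M_{U_r^-}\cong M^{U_r^-}$.

The $U_r^-$-invariants of $\Delta_r(Q)$ are $\Omega_r\otimes Q$. Hence $\Delta_r(Q)$ has a simple socle, generated by $\Omega_r\otimes E$ and isomorphic to $L^*$. A map $f\colon Q\to M^{U_r^+}$ is the same as a map $\Delta_r(Q)\to M$. The latter is nonzero on $L^*$ exactly when $E\to M_{U_r^-}$ is nonzero. This happens exactly when $Q\to M_{U_r^-}$ is a split injection, that is, when $f$ is not in the kernel of the pairing. Since $M$ is injective, every map $L^*\to M$ extends to $\Delta_r(Q)$. Therefore
\[
m_Q(M)=\dim\Hom_{G_rH}(\one,M\otimes L).
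\]

The right side is additive in $L$, and it vanishes on modules of sufficiently low top degree. So we may compute it by expanding $L$ as a series in the modules $\nabla_r(E')$. The coefficients are those of $[L]/[O_r]$. Finally,
\[
\dim\Hom_{G_rH}(\one,M\otimes\nabla_r(E'))=\langle M^{U_r^-},E'\rangle=\langle[M],[\Omega_r][E']/[D_r]\rangle .\qedhere
\]
\end{proof}

Both sides of the lemma involve only the components of $M$ of degree at least $\deg Q$. So it remains true if we add to $M$ a module concentrated in lower degrees.

\subsection{$p$-Kazhdan--Lusztig polynomials}
Riche and Williamson \cite{RW} proved the following for every $p$. Let $\lambda$ lie in the closed fundamental alcove. Let $w$ and $y$ range over the elements of the affine Weyl group which are minimal in their coset under the finite Weyl group on the left, and maximal in their coset under the stabilizer of $\lambda$ on the right. Then
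\begin{equation}\label{eq:RW}
\ch T(w\cdot_p\lambda)=\sum_y{}^pn_{y,w}(1)\,\chi(y\cdot_p\lambda),
\end{equation}
where ${}^pn_{y,w}$ is the antispherical $p$-Kazhdan--Lusztig polynomial.

We need a periodicity property of these characters. Let $g(\nu)$ be the minimum of $\langle\nu,\beta^\vee\rangle$ over the simple roots $\beta$ outside $\bH$, with $g(\nu)=\infty$ if there are none.

\begin{lemma}\label{lem:period}
Let $\mu$ be dominant with $g(\mu)\ge2h$. Let $\nu\le\mu$ be $\bH$-dominant with $d=\deg(\mu-\nu)\le h$. Then $\nu$ is dominant. If $p^r>h$ and $\eta\in p^r\mathbb Z_{\ge0}\,\omega$, then in depth at most $h-d$ we have
\[
\chi(\nu)=\chi_\bH(\nu)/\bR,\qquad \ch T(\nu+\eta)=e^\eta\ch T(\nu).
\]
\end{lemma}

\begin{proof}
We have $g(\nu)\ge2(h-d)$, so $\nu$ is dominant. In Weyl's formula, the terms indexed by elements outside the Weyl group of $\bH$ have depth greater than $g(\nu)$. This gives the first equality.

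Let $\bM$ be the tensor product of $T(\nu)$ with the simple $\bG$-module $L(\eta)$. The latter is an $r$-th Frobenius twist, so in depth at most $h$ it consists of its highest weight line. Take the category of $\bG$-modules with weights $\le\nu+\eta$, and form its quotient by the simple modules whose highest weight has depth greater than $h-d$. This is a highest weight category. Its standard, costandard and indecomposable tilting objects are the nonzero images of those of $\bG$ \cite[Appendix]{Do2}.

For each Weyl factor $\Delta(\nu')$ of $T(\nu)$, the natural map $\Delta(\nu'+\eta)\to\Delta(\nu')\otimes L(\eta)$ is onto in the remaining degrees. It is bijective there by the first equality. The dual statement holds for $\nabla$. So $\bM$ is tilting in the quotient. The multiplicity of $T(\kappa+\eta)$ in it is the rank of the map from highest weight vectors to coinvariants in weight $\kappa+\eta$. This map coincides with the corresponding map for $T(\nu)$ in weight $\kappa$, which has rank $\delta_{\kappa\nu}$.
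\end{proof}

Let $\mu$ and $\kappa$ be $\bH$-dominant, and put $h=\deg(\mu-\kappa)$. If $h<0$, put $c(\mu,\kappa)=0$. Otherwise choose $k\ge0$ divisible by a power of $p$ exceeding $h$, with $g(\mu+k\omega)\ge2h$. Define $c(\mu,\kappa)$ to be the coefficient of $\ch T(\kappa+k\omega)$ when
\begin{equation}\label{eq:c}
\sum_\nu\bigl(T_\bH(\mu):\Delta_\bH(\nu)\bigr)\,\chi(\nu+k\omega)
\end{equation}
is written in the basis of tilting characters. By Lemma \ref{lem:period}, the sum \eqref{eq:c} equals $\ch T_\bH(\mu+k\omega)/\bR$ in depth at most $h$, and $c(\mu,\kappa)$ does not depend on $k$. It vanishes unless $\kappa\le\mu$. It is computed from \eqref{eq:RW}, for $\bG$ and $\bH$, by inverting a finite unitriangular matrix.

\section{Tensor modules}

\subsection{Liftable invariants}
Put $\bY=T(\omega)$. Its top is the line $\Bbbk_\omega$. Let $y\colon\one\to Y$ and $y^*\colon Y\to\one$ be the inclusion of the top and the projection onto it. For a tilting $\bG$-module $\bM$, let $N(\bM)\subset M$ be the sum of the images of the maps $\Phi f$, where $f\colon\bE\to\bM$ is a $\bP^+$-map from a tilting $\bH$-module.

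Clearly $N$ is functorial, $N(\bM)\otimes N(\bM')\subset N(\bM\otimes\bM')$, and $N(\bY)$ contains the image of $y$. Also
\[
N(\bM)\subset M^{U^+}.
\]
To see this, take $\bE=T_\bH(\nu)$. For large $l$, the tensor product of $f$ with the top line of $\bY^{\otimes l}$ extends to $T(\nu+l\omega)$ by Lemma \ref{lem:tilt}(b). The part of depth zero of $\Phi T(\nu+l\omega)$ is $U^+$-invariant, and the inclusion follows.

\begin{lemma}\label{lem:section}
For every tilting $\bG$-module $\bB$ there are $l\ge0$ and a depth-preserving morphism $s_B\colon B\to Y^{\otimes l}\otimes B$, with image in $N(\bY^{\otimes l}\otimes\bB)$, such that $(y^{*\otimes l}\otimes\id)s_B=\id$.
\end{lemma}

\begin{proof}
Restriction to the big cell embeds $\nabla(l\omega)$ in $\cO(\bU^+)\otimes\Bbbk_{l\omega}$. By Lemma \ref{lem:period} this is bijective in depth at most $l/2$. Evaluation at $1$ identifies $(\cO(\bU^+)\otimes\bB)^{\bU^+}$ with $\bB$. Let $\bE$ be the tilting $\bH$-module $\Bbbk_{l\omega}\otimes\bB$. For large $l$ we thus get a $\bP^+$-map $\bE\to\nabla(l\omega)\otimes\bB$ whose composite with the projection onto the top line of $\nabla(l\omega)$ is the identity.

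There is a surjection $\bY^{\otimes l}\to\nabla(l\omega)$ whose kernel has a good filtration. For large $l$ the summands of $\bE$ have dominant highest weights, so our map lifts to $\bY^{\otimes l}\otimes\bB$ by Lemma \ref{lem:tilt}(a). Now apply $\Phi$.
\end{proof}

Thus $s_B$ is $y^{\otimes l}\otimes\id$ plus terms in which the depth of the factor $B$ drops.

\subsection{Invariants of high tensor powers}
Let $\pi\colon Y^{\otimes k}\to\cO(U^+)$ be the matrix coefficient map of the functional $y^{*\otimes k}$.

\begin{proposition}\label{prop:stable}
\emph{(a)} The images of the maps $\pi$ exhaust $\cO(U^+)$.

\emph{(b)} Fix a tilting $\bG$-module $\bB$ and an integer $h$. For all large $k$, we have $N(\bY^{\otimes k}\otimes\bB)=(Y^{\otimes k}\otimes B)^{U^+}$ in depth at most $h$.
\end{proposition}

\begin{proof}
Let $\cY$ be the direct limit of the $Y^{\otimes k}$ under tensoring with $y$. It carries an action of $U^+$ and is graded by depth, with $\cY_0=\one$. We call the positions of its tensor factors \emph{sites}. For a finite set $\Sigma$ of sites, let $\cY(\Sigma)$ be the subobject with $y$ at all other sites. For disjoint sets there is a product $\cY(\Sigma)\otimes\cY(\Sigma')\cong\cY(\Sigma\cup\Sigma')$. In all products below, $\Sigma$ and $\Sigma'$ are disjoint.

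Let $\cN\subset\cY$ and $\cN_B\subset\cY\otimes B$ be the unions of the $N(\bY^{\otimes k})$ and of the $N(\bY^{\otimes k}\otimes\bB)$. They are stable under permutations of sites. Write $\cN(\Sigma)$ and $\cN_B(\Sigma)$ for their intersections with $\cY(\Sigma)$ and $\cY(\Sigma)\otimes B$. With subscripts denoting depth, put
\[
\mathfrak a=\sum_{\Sigma,\Sigma'}\cY(\Sigma)\,\cN(\Sigma')_{>0},\qquad
F^c=\sum_{\Sigma,\Sigma'}\cY(\Sigma)\,\cN_B(\Sigma')_{\ge c}.
\]
A permutation fixing $\Sigma$ pointwise is the identity on $\cY(\Sigma)$. So if a finite expression for a subobject of $\cY(\Sigma)$ uses auxiliary sites, we can move them away from any given finite set. This gives $\cN(\Sigma)\cN_B(\Sigma')\subset\cN_B$, and then
\begin{equation}\label{eq:move}
(\mathfrak a\cap\cY(\Sigma))\,\cY(\Sigma')\subset\mathfrak a,\qquad
(\mathfrak a\cap\cY(\Sigma))\,\cN_B(\Sigma')_c\subset F^{c+1}.
\end{equation}

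\emph{Step 1: $A=\cY/\mathfrak a$ is a commutative algebra.}
Let $\iota_i\colon Y\to\cY$ be the embedding at site $i$. We show by induction on $d$ that $\iota_i-\iota_j$ maps $Y_d$ into $\mathfrak a$. For $d=0$ the map is zero. For $d>0$, apply $s_Y$ to $Y_d$. Place the first $l$ factors at fixed sites different from $i$ and $j$, and place the last factor at $i$ or at $j$. Both resulting maps land in $\cN_{>0}$. Their difference is $\iota_i-\iota_j$ plus terms which involve $\iota_i-\iota_j$ in smaller depth. These terms land in $\mathfrak a$ by induction and \eqref{eq:move}.

It follows that permutations of sites act trivially on $A$. So the product on disjoint sites makes $A$ a commutative algebra, generated by the image of $Y$. The map $\pi$ is multiplicative, and it kills $\cN_{>0}$ because $\cN$ is invariant. It therefore induces an algebra map $\bar\pi\colon A\to\cO(U^+)$.

\emph{Step 2: $\bar\pi$ is an isomorphism.}
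For each tilting module $\bM$, the map $s_M$ induces a unitriangular $A$-linear automorphism $u_M$ of $A\otimes M$. Let $f\colon\bM_1\otimes\dots\otimes\bM_n\to\Bbbk$ be a $\bG$-map. Apply the $s_{M_i}$ on disjoint sites and then apply $\Phi f$. The result lands in $\cN$, so modulo $\mathfrak a$ it equals its part of depth zero, which is $\Phi f$. Thus
\[
\Phi f\circ(u_{M_1}\otimes\dots\otimes u_{M_n})=\Phi f .
\]
Taking for $f$ an evaluation map shows that $u_{M^*}$ is the inverse transpose of $u_M$. The cases $n=2,3$ then show that $u$ is natural and monoidal. By Lemma \ref{lem:aut}, $u\in U^+(A)$.

Let $\tau\colon A\otimes Y\to A$ be the $A$-linear extension of $Y\to A$. The map $s_Y$, with its last factor placed at a further site, lands in $\cN$. Hence $\tau u_Y=y^*$, that is, $\tau=y^*u_Y^{-1}$. This says that evaluation at $u^{-1}$ is a left inverse of $\bar\pi$ on generators. So $\bar\pi$ is injective.

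The image of $s_V$ is $U^+$-invariant. So $\bar\pi(u_V)$ is the inverse of the universal element of $U^+$. Its entries generate $\cO(U^+)$, so $\bar\pi$ is onto. This proves (a).

\emph{Step 3: $\cN_B=(\cY\otimes B)^{U^+}$.}
Lemma \ref{lem:section} and induction on depth in $B$ give $F^0=\cY\otimes B$. By Step 1 and \eqref{eq:move}, the product on disjoint sites defines a surjection
\[
A\otimes(\cN_B)_c\to F^c/F^{c+1}.
\]
Let $\delta_c\colon F^c\to\cO(U^+)\otimes(\cY\otimes B)_c$ be the coaction followed by projection to depth $c$. Since $\cN_B$ is invariant, $\delta_c$ kills $F^{c+1}$, and its composite with the above surjection is $\bar\pi\otimes\id$. By Step 2 the kernel of $\delta_c$ is exactly $F^{c+1}$.

Now $\delta_c$ kills the invariants of depth $e>c$. By induction on $c$, the invariants of depth $e$ lie in $F^e$. The part of depth $e$ of $F^e$ is $(\cN_B)_e$.

\emph{Step 4.}
Insertion of $y$ and permutation of factors make $k\mapsto(Y^{\otimes k}\otimes B)_{\le h}$ a functor on finite sets and injections. Its multiplicity spaces are FI-modules over $\Bbbk$. They are generated in degrees $k\le h$, because at most $h$ factors have positive depth. Submodules of finitely generated FI-modules are finitely generated \cite[Theorem A]{CEFN}. So the invariants are finitely generated. By Step 3 each generator eventually lies in $N$, and (b) follows.
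\end{proof}

Call a tilting $\bH$-module $\bQ$ \emph{full} if $Q$ is projective and, for every tilting $\bH$-module $\bE$, all $H$-maps $Q\to E$ and $E\to Q$ are liftable.

\begin{corollary}\label{cor:lift}
Fix $\bB$ and $h$, and let $k$ be large. Let $\bM$ be a summand of $\bY^{\otimes k}\otimes\bB$. Let $\bQ$ be full, of degree within $h$ of the top degree of $\bY^{\otimes k}\otimes\bB$. Then every $H$-map $Q\to M^{U^+}$ comes from a $\bP^+$-map $\bQ\to\bM$, and every $H$-map $M_{U^-}\to Q$ comes from a $\bP^-$-map $\bM\to\bQ$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:stable}(b), a map $Q\to M^{U^+}$ lands in the image of $\Phi f$ for some $\bP^+$-map $f\colon\bE\to\bM$. It factors through $E$ because $Q$ is projective, and the map $Q\to E$ is liftable. For the second assertion, apply the same argument to $\bY^*$, $\bB^*$ and the opposite parabolic subgroup.
\end{proof}

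\subsection{Injective summands}

\begin{lemma}\label{lem:inj}
Fix $r$ and $h$. Let $\nu$ be $\bH$-dominant with $\Phi T_\bH(\nu)$ projective. For all large $k$, the $G_rH$-module $\Phi T(\nu+k\omega)$ is the direct sum of an injective module and a module which vanishes in depth at most $h$. If $\Phi T_\bH(\nu)=0$, the first summand can be taken to be zero.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is dominant. Put $\bM=\bY^{\otimes l}\otimes T(\nu)$, and let $Q$ be the part of $M$ of depth zero. By Proposition \ref{prop:stable}(a), the canonical map $M\to\nabla_r(Q)$ is onto for large $l$. Dually, $\Delta_r(Q)\to M$ is injective.

Take a surjection $I\to\nabla_r(Q)$ with $I$ projective, and lift it to $I\to M$. The module $\nabla_r(Q)$ is projective over $U_r^+H$, so $Q$ lifts to $I^{U_r^+}$. Hence the injection $\Delta_r(Q)\to M$ factors through $I$. An injective hull of $\Delta_r(Q)$ inside $I$ then embeds in $M$. So $M$ is the sum of an injective module, which is zero if $Q=0$, and a module vanishing in depth zero. It follows that $M^{\otimes(h+1)}\otimes B$ has the required decomposition for every tilting module $\bB$.

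Choose a dominant $\nu'$ with $T_\bH(\nu')=T_\bH(\nu)^*\otimes\Bbbk_{j\omega}$ for some $j$. Take $\bB=T(\nu')^{\otimes h}\otimes\bY^{\otimes k'}$ with $k'\ge0$. Every module $\bE$ is a summand of $\bE^{\otimes(h+1)}\otimes\bE^{*\otimes h}$. So the top of $\bM^{\otimes(h+1)}\otimes\bB$ has the summand $T_\bH(\nu+k\omega)$, where $k=l(h+1)+jh+k'$. By Lemma \ref{lem:tilt}(c), $T(\nu+k\omega)$ is a summand of this tensor product. The Krull--Schmidt theorem completes the proof.
\end{proof}

\section{Character formulae}

\subsection{The linear case with $\bV=\bW$}
In this subsection $\bG=GL(\bW)$ and $\bE_i=J_{b_i}$, with $b_1>\dots>b_t$ odd. The objects $\mathfrak u^\pm$ contain no copy of $\one$, so $G=G_1H$. By ($*$), all $H$-modules are semisimple and all tilting $\bH$-modules are full. The next proof uses Scopes's device of exchanging adjacent residue classes \cite{Sc}.

\begin{lemma}\label{lem:width}
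There are a weight $\nu$ and an integer $h$ such that, for all large $k$, the module $\Phi T(\nu+pk\omega)$ is nonzero and is concentrated in depth at most $h$.
\end{lemma}

\begin{proof}
Let $N=\dim\bW$ and $\varrho=(N-1,\dots,0)$. For a tilting module $\bM$, let $f_\bM$ be the product of $\ch\bM$ with the Vandermonde determinant. It is an alternating Laurent polynomial in $x_1,\dots,x_N$. By the linkage principle, $\bM$ is a sum of blocks, indexed by the multisets of residues modulo $p$ of the exponents in $f_\bM$.

Call a block \emph{nested} if its multiset is the union of sets $A_1\supset\dots\supset A_t$ with $|A_i|=b_i$. There is then no other way to write it as a union of sets of these sizes, as one sees by starting with the largest.

Let $v_j$, for $j\in\mathbb Z/p$, be a basis of $\mathbb C^p$. Define a linear map $\psi$ with values in $\bigotimes_i\wedge^{b_i}\mathbb C^p\otimes\mathbb C[X]$ by
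\[
\psi(x^n)=\bigotimes_i\Bigl(\bigwedge_sv_{n_s}\Bigr)e^{\bar n},
\]
where $s$ runs over the coordinates of $\bE_i$. If $\bM$ lies in a nested block, then $\psi(f_\bM)=v_A\,\bar f_\bM$, where $v_A$ is the basis vector given by the $A_i$ and $\bar f_\bM\in\mathbb C[X]$. Under $\sigma$, the alternant of $x^n$ over the coordinates of $\bE_i$ becomes a monomial times a Vandermonde determinant in the numbers $q^{2n_s}$. Its coefficient depends only on the residues of the $n_s$, since $b_i$ is odd. So $\sigma(f_\bM)$ is a nonzero constant times $\bar f_\bM$.

Tensor with $\bW$ and project to the block in which one residue $j$ is replaced by $j+1$. On $\psi(f_\bM)$ this acts as $\sum_ie^{\epsilon_i}F_j^{(i)}$, where $F_j^{(i)}$ replaces $v_j$ by $v_{j+1}$ in the $i$-th factor. Suppose $j$ lies in $d\ge0$ more of the sets $A_i$ than $j+1$ does. Then $d$ such steps exchange $j$ and $j+1$ in all the $A_i$. They multiply $\bar f_\bM$ by $\pm d!\,e^\gamma$, where the $\epsilon_i$-coordinate of $\gamma$ is the total displacement of the elements of $A_i$. If $j+1$ lies in more sets, use $\bW^*$ instead.

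Carry a residue $j\in A_i\setminus A_{i+1}$ past the other $p-1$ residues in this way, and then tensor with $\det\bW$. (Here $A_{t+1}=\emptyset$.) We return to the original block, with total shift $p(\epsilon_1+\dots+\epsilon_i)$. The reverse moves give the opposite shift. These vectors generate $pX$. So there is an endofunctor $\Theta$ of our block, a summand of tensoring with a fixed tilting module, with the following property: by \eqref{eq:sigma}, the weights of $\Phi\Theta\bM$ are those of $\Phi\bM$ shifted by $p\bar\omega$.

Choose a character $\nu$ of $\bH$ such that the $\bE_i$-coordinates of $\nu+\varrho$ have residues $A_i=\{1,\dots,b_i\}$. Put $\nu_k=\nu+pk\omega$. Then $\bar\nu_k$ is the only weight of highest degree of $\Phi T(\nu_k)$. So some summand $T(\nu')$ of $\Theta T(\nu_k)$ has $\bar\nu_{k+1}$ as a weight of $\Phi T(\nu')$.

The weight $\nu'-pk\omega$ lies in a finite set independent of $k$, since it is $\bH$-dominant, bounded above, and of degree bounded below. For large $k$, Lemma \ref{lem:inj} therefore forces $\Phi T_\bH(\nu')\ne0$. Hence $\bar\nu'=\bar\nu_{k+1}$. By ($*$), the $\bE_i$-coordinates of $\nu'+\varrho$ differ by less than $p$, so their residues form the set $A_i$. Their sum is also prescribed, and this determines them. Thus $\nu'=\nu_{k+1}$.

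So for large $k$, the set of depths occurring in $\Phi T(\nu_k)$ can only shrink as $k$ grows.
\end{proof}

\begin{lemma}\label{lem:GL}
Let $\bB,\bB'$ be tilting $GL(\bW)$-modules and let $f\colon B\to B'$ be a $GL(W)$-map. There is a tilting module $\bQ$ such that $Q$ is nonzero and projective and $f\otimes\id_Q$ is liftable.
\end{lemma}

\begin{proof}
Take $\bQ=T(\nu+pk\omega)$ as in Lemma \ref{lem:width}, with $k$ large. Then $Q$ is projective by Lemma \ref{lem:inj}. Put $\bM=\bB\otimes\bQ$ and $\bM'=\bB'\otimes\bQ$. The modules $M$ and $M'$ have bounded depth, and $\bQ$ is a summand of $\bY^{\otimes p(k-k_0)}\otimes T(\nu+pk_0\omega)$ for a fixed $k_0$. So Corollary \ref{cor:lift} applies in all their degrees.

We show that every $G$-map $\phi\colon M\to M'$ is liftable. Let $d$ be the highest degree in which $\phi\ne0$. In this degree $\phi$ factors through a map $M_{U^-}\to M'^{U^+}$. That map is a sum of maps through simple $H$-modules $\Phi T_\bH(\kappa)$, with $\deg\kappa=d$ and with $\kappa$ dominant because $k$ is large. By Corollary \ref{cor:lift} and Lemma \ref{lem:tilt}(b), each of them is the part of degree $d$ of the image of a composite $\bM\to T(\kappa)\to\bM'$. These composites vanish in higher degrees. Subtract their images from $\phi$ and repeat.
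\end{proof}

\subsection{The irreducible $H$-modules}
We return to the orthogonal case. Put $Q_\kappa=\Phi T_\bH(\kappa)$ and
\[
\cP=\{\kappa\mid\kappa\text{ is $\bH$-dominant, and $Q_\kappa$ is nonzero and projective}\}.
\]

\begin{theorem}\label{thm:H}
For $\kappa\in\cP$ the module $T_\bH(\kappa)$ is full. The modules $Q_\kappa$, $\kappa\in\cP$, are the indecomposable projective $H$-modules, each occurring once. So their socles $E_\kappa$ are the irreducible $H$-modules.
\end{theorem}

\begin{proof}
Tilting modules, projective modules and spaces of homomorphisms all factor over the direct factors of $\bH$ and $H$. By ($*$), we may assume $H=SO(W)$ with $W\ne0$.

\emph{Step 1: the homogeneous space.}
Let $\mathcal S$ be the scheme of invertible self-adjoint operators on $W$. Since $W$ is multiplicity free, a point $s\in\mathcal S(A)$ is congruent, modulo a nilpotent ideal, to a diagonal operator $\tau$ with invertible scalar entries. After adjoining their square roots, we have $s=\tau^{1/2}(1+n)\tau^{1/2}$ with $n$ self-adjoint and nilpotent. As $p$ is odd, $s=x^*x$ for $x=(1+n)^{1/2}\tau^{1/2}$.

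So $x\mapsto x^*x$ makes $GL(W)$ an $O(W)$-torsor over $\mathcal S$, which becomes trivial on a finite free cover. It follows that projective $GL(W)$-modules are projective over $H$. It also follows that
\[
\cO(GL(W))^H=\cO(\mathcal S)\oplus\cO(\mathcal S)\det .
\]
This algebra is generated by the matrix coefficients of the bilinear form, of the volume form, and of their duals.

\emph{Step 2: for every $H$-map $f$ between images of tilting modules, there is a tilting module $\bM$ with $M\ne0$ such that $f\otimes\id_M$ is liftable.}
By duality and passage to summands, we may assume that $f\colon\one\to B$, where $\bB$ is a tilting $GL(\bW)$-module. By Frobenius reciprocity, $f$ is the value at $1$ of a $GL(W)$-map $\tilde f\colon\one\to\cO(GL(W))^H\otimes B$. By Step 1 there are a tilting $GL(\bW)$-module $\bD$ and an $SO(\bW)$-map $e\colon\bD\to\Bbbk$ such that the matrix coefficients of $\Phi e$ contain the coefficients of $\tilde f$.

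Lemma \ref{lem:GL} provides a tilting $GL(\bW)$-module $\bQ$ with $Q$ nonzero and projective. Then $\tilde f\otimes\id_Q$ factors through a $GL(W)$-map $f'\colon Q\to D\otimes B\otimes Q$, and
\[
f\otimes\id_Q=(\Phi e\otimes\id)f'.
\]
Now apply Lemma \ref{lem:GL} to $f'$.

\emph{Step 3: one module $\bM_0$ serves for all $f$.}
Let $\mathcal I_f$ be the class of tilting modules $\bM$ such that $f\otimes\id_M$ is liftable. It is closed under sums, summands and tensoring with tilting modules. Since $W$ is faithful, every $H$-module is a subquotient of a sum of tensor powers of $W$. So, after tensoring $\bQ$ with a sum of tensor powers of $\bW$, we may assume that $Q$ contains every indecomposable projective $H$-module as a summand.

For each $j$, the module $\Phi(\wedge^j\bW\otimes\bQ)$ is then a retract of a sum of copies of $Q$. Choose $\bM$ with $M\ne0$ which lies in $\mathcal I_f$ for the finitely many maps $f$ exhibiting these retractions. An endomorphism of an indecomposable tilting module is invertible if $\Phi$ takes it to a nonzero identity map. So every indecomposable summand of $\wedge^j\bW\otimes\bQ\otimes\bM$ with nonzero image is a summand of $\bQ\otimes\bM$.

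Hence the tensor ideal generated by $\bQ\otimes\bM$ has only finitely many indecomposable modules with nonzero image. By Step 2, every $\mathcal I_f$ contains one of them. So every $\mathcal I_f$ contains their tensor product $\bM_0$.

\emph{Step 4.}
Let $\kappa\in\cP$, let $\bE$ be tilting and let $f\colon Q_\kappa\to E$ be an $H$-map. The evaluation $\mathrm{ev}\colon M_0^*\otimes M_0\to\one$ is onto. So $f=(\mathrm{ev}\otimes\id)f'$ for some $f'\colon Q_\kappa\to M_0^*\otimes M_0\otimes E$. By Step 3, $f'\otimes\mathrm{coev}_{M_0}$ is liftable. Contracting its two new factors with the two old ones gives $f$. So $f$ is liftable, and maps $E\to Q_\kappa$ are liftable by duality.

Thus $\End Q_\kappa$ is a quotient of a local ring, and $Q_\kappa$ is indecomposable. An isomorphism $Q_\kappa\cong Q_\mu$ and its inverse both lift, which forces $\kappa=\mu$. Finally, decomposing the module $\bQ$ of Step 3 shows that all indecomposable projectives occur.
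\end{proof}

The set $\cP$ and the dimensions $d_\kappa=\dim E_\kappa$ are determined by the characters \eqref{eq:RW}. Both are products over the factors of $H$. For the factors $GL(V_a)$ they are given by ($*$) and \eqref{eq:sigma}. The remaining factor is covered by the next statement.

\begin{proposition}\label{prop:dim}
Let $H=SO(W)$. Form the directed graph on the dominant weights $\nu$ with $\sigma(\ch T_\bH(\nu))\ne0$, in which the number $a_{\mu\nu}$ of arrows $\nu\to\mu$ is the multiplicity of $T_\bH(\mu)$ in $\bW\otimes T_\bH(\nu)$. Then $\cP$ is finite, and it is the smallest nonempty set of vertices which no arrow leaves. The vector $(d_\nu)_{\nu\in\cP}$ is the unique positive eigenvector of $(a_{\mu\nu})_{\mu,\nu\in\cP}$ with least entry $1$.
\end{proposition}

\begin{proof}
The set $\cP$ is finite because $H$ is finite, and no arrow leaves it. For $\mu,\nu\in\cP$ we have
\[
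a_{\mu\nu}=\dim\Hom(E_\mu,W\otimes Q_\nu)=[W\otimes E_\mu:E_\nu].
\]
This matrix is irreducible since $W$ is faithful, and the Perron--Frobenius theorem gives the last assertion.

For $\kappa\in\cP$, the projective module $Q_\kappa$ is a summand of some $W^{\otimes j}$. By fullness, $T_\bH(\kappa)$ is a summand of $\bW^{\otimes j}$. So there is a path from every vertex into $\cP$, and hence to every element of $\cP$.
\end{proof}

\subsection{The general case}
For $\mu\in\cP$, let $M_\mu$ be the generalized Verma module with top $(\Omega\otimes E_\mu)^*$. These tops run through the irreducible $H$-modules, and
\[
\ch M_\mu=d_\mu e^{-\bar\mu-2\rho}/R .
\]

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $V$ be any object of $\Ver$ with a non-degenerate symmetric form. Every irreducible $G^\circ H$-module has top $(\Omega\otimes E_\kappa)^*$ for a unique $\kappa\in\cP$. Denoting it by $L_\kappa$, we have
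\begin{equation}\label{eq:main}
\ch L_\kappa=Z\sum_{\mu\in\cP}c(\mu,\kappa)\ch M_\mu ,
\end{equation}
with $Z$ and $c(\mu,\kappa)$ defined by \eqref{eq:Z} and \eqref{eq:c}. More generally, for all $\kappa\in\cP$ and $r\ge1$, the right side of \eqref{eq:main} agrees with $\ch L_r((\Omega\otimes E_\kappa)^*)$ in depth less than $p^r$.
\end{theorem}

\begin{proof}
By Section \ref{ss:frob} it suffices to prove the last assertion. Tilting characters form a basis of the character ring of $\bH$, so $\Phi$ defines a ring homomorphism from it to $K$. Let $\mathcal J$ be the ideal spanned by the $\ch T_\bH(\nu)$ for which $Q_\nu$ is projective or zero. It maps to $K^{\rm pr}$, compatibly with multiplication.

We claim that if $\mu\in\cP$ and $0\le h=\deg(\mu-\kappa)<p^r$, then
\begin{equation}\label{eq:claim}
c(\mu,\kappa)=\bigl\langle[Q_\mu]/\Phi(\bR),\ \Lambda_{Q_\kappa}\bigr\rangle .
\end{equation}
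If $p^r$ divides $k$, the character $\Phi\Bbbk_{k\omega}$ factors through the Frobenius map and so extends to $G_rH$. Hence neither side changes when we add $k\omega$ to both $\mu$ and $\kappa$. There are only finitely many $\bH$-dominant $\nu\le\mu$ with $\deg\nu\ge\deg\kappa$. Each $T(\nu+k\omega)$ is a summand of $\bY^{\otimes(k-k_0)}\otimes T(\nu+k_0\omega)$ for a fixed $k_0$. After a large shift, we may therefore assume that Lemma \ref{lem:period}, Corollary \ref{cor:lift} and Lemma \ref{lem:inj} apply to these weights in depth at most $h$.

In degrees at least $\deg\kappa$ we then have
\begin{equation}\label{eq:expand}
\ch T_\bH(\mu)/\bR=\sum_\nu c(\mu,\nu)\ch T(\nu).
\end{equation}
The components of the left side lie in $\mathcal J$. If $\ch T_\bH(\nu)\in\mathcal J$, then so do the components of $\ch T(\nu)$ in these degrees, by Lemma \ref{lem:inj}. Descending induction on degree shows that only such $\nu$ occur in \eqref{eq:expand}. For each of them, Lemmas \ref{lem:rank} and \ref{lem:inj} give
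\[
\langle[\Phi T(\nu)],\Lambda_{Q_\kappa}\rangle=m_{Q_\kappa}(\Phi T(\nu)).
\]
Since $h<p^r$, the invariants and coinvariants of $\Phi T(\nu)$ in degree $\deg\kappa$ are the same for $U_r^\pm$ as for $U^\pm$. By Theorem \ref{thm:H} and Corollary \ref{cor:lift}, all maps in the pairing which defines $m_{Q_\kappa}$ come from $\bP^\pm$-maps. So by Lemma \ref{lem:tilt}(c) its rank is $\delta_{\kappa\nu}$. Applying $\Phi$ to \eqref{eq:expand} and pairing with $\Lambda_{Q_\kappa}$ now gives \eqref{eq:claim}.

The classes $[Q_\mu]$ and $[E_\mu^*]$ are dual bases. So \eqref{eq:claim} says that
\[
\Lambda_{Q_\kappa}=\Phi(\bR)\sum_{\mu\in\cP}c(\mu,\kappa)[E_\mu^*]
\]
in depth less than $p^r$. Substitute \eqref{eq:Lambda} and take characters. In the same range we get
\[
\ch L_r((\Omega\otimes E_\kappa)^*)=\frac{\sigma(\bR)}{R^2}\sum_{\mu\in\cP}c(\mu,\kappa)\,d_\mu e^{-\bar\mu-2\rho}.
\]
Lemma \ref{lem:Z} completes the proof.
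\end{proof}

\subsection{The case $V=\Bbbk^{m|2n}$}
Take $a_1=\dots=a_n=p-1$ and all other $a_i$ equal to $1$. Write $\delta_i=\epsilon_i$ for $i\le n$. Then $\bG=SO(m+2n(p-1))$, the group $H$ is a torus, $U^+H$ is the distinguished Borel subgroup, and $\rho$ is the usual Weyl vector. Let $\Delta_0^+$ and $\Delta_1^+$ be the sets of even and odd positive roots.

For $\lambda\in X$, let $\lambda^\natural$ be obtained by splitting each $\delta$-coordinate into $p-1$ weakly decreasing integer parts which differ by at most $1$. By ($*$), $\cP=\{\lambda^\natural\mid\lambda\in X\}$, and all $d_\mu$ equal $1$. Put $\lambda^\dagger=(-\lambda-2\rho)^\natural$. Over $C$ we have $J_{p-1}^{\otimes2}=J_1\oplus(p-2)J_p$ and $\wedge^2J_{p-1}=J_1\oplus\frac{p-3}2J_p$. So Theorem \ref{thm:main} takes the following form.

\begin{corollary}\label{cor:super}
The irreducible $SOSp(m|2n)$-module of highest weight $\lambda$ has character
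\[
Z\,\frac{\prod_{\alpha\in\Delta_1^+}(1+e^{-\alpha})}{\prod_{\alpha\in\Delta_0^+}(1-e^{-\alpha})}\sum_{\mu\le\lambda}c(\mu^\dagger,\lambda^\dagger)\,e^\mu ,
\]
where
\[
Z=\prod_{\alpha\in\Delta_1^+}(1+e^{-p\alpha})\prod_{\substack{\alpha=\delta_i\pm\delta_j\\ i<j}}(1-e^{-p\alpha})^{p-2}\prod_{i=1}^n(1-e^{-2p\delta_i})^{(p-3)/2}.
\]
\end{corollary}

\begin{remark}
The weight multiplicities of an irreducible highest weight module are ranks of integer matrices, given by the contravariant form on the integral basis of \cite{SW}. So for a fixed $\lambda\in X$ and a fixed depth, they agree with the complex multiplicities when $p$ is large. In that range the factor $Z$ contributes nothing. The numbers $c(\mu^\dagger,\lambda^\dagger)$ are then the coefficients of the complex character. For $n=1$ and $\mu$ dominant for $\mathfrak{so}(m)$, they are the coefficients of the generalized Verma modules considered in \cite[Theorems 5.2, 5.3 and 5.5]{L}.
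\end{remark}

\end{document}
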